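# A short proof of Zielinski's theorem on locally Roelcke precompact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zielinski characterised the locally Roelcke precompact Polish groups by their coarsely bounded sets and by local compactness of their Roelcke completions. We give a one-page proof of the full theorem, including properness of the Roelcke metric, that uses no result from coarse geometry. Local compactness follows directly from one chain of inclusions, valid in every topological group. The same inclusions, applied to the balls of a weighted word metric, give the rest.

## 1. The theorem

All topological groups are Hausdorff. The *Roelcke uniformity* of a topological group $G$ has the basic entourages
$$\{(f,g): f\in VgV\},$$
where $V$ ranges over the identity neighbourhoods. It induces the topology of $G$ [RD]. We write $X$ for the completion of $G$ in this uniformity.

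Throughout, *precompact* means Roelcke precompact. Thus $A\subseteq G$ is precompact if for every identity neighbourhood $V$ there is a finite $F\subseteq G$ with $A\subseteq VFV$. As in any uniform space, this holds if and only if the closure of $A$ in the completion is compact. The group is *locally Roelcke precompact* if it has a precompact identity neighbourhood.

Following Rosendal [R1], a subset of $G$ is *coarsely bounded* if it has finite diameter in every continuous left-invariant pseudometric on $G$. The group is *locally bounded* if it has a coarsely bounded identity neighbourhood. A compatible left-invariant metric is *coarsely proper* if its bounded sets are exactly the coarsely bounded sets.

Each compatible left-invariant metric $d$ gives the standard metric for the Roelcke uniformity,
$$d_\wedge(f,g)=\inf_{h\in G}\max\{d(f,h),\,d(h^{-1},g^{-1})\}.$$
A metric is *proper* if its closed bounded sets are compact.

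**Theorem 1** (Zielinski [Z]). *For a Polish group $G$, the following are equivalent.*

1. *$G$ is locally Roelcke precompact.*
2. *$G$ is locally bounded, and every coarsely bounded subset of $G$ is precompact.*
3. *$X$ is locally compact.*

*When these conditions hold, $G$ has a coarsely proper metric, and for every such metric $d$ the extension of $d_\wedge$ to $X$ is proper.*

### Previous proofs

The substantial implications are (1)⇒(2) and (1)⇒(3). Zielinski proves them in that order [Z, Theorems 14 and 16], from four ingredients.

- **The product theorem.** In a locally Roelcke precompact group, the product of two precompact sets is precompact [Z, Proposition 12].
- **Rosendal's boundedness criterion.** A subset $A$ of a Polish group is coarsely bounded if and only if, for every identity neighbourhood $V$, there are a finite $F$ and a $k$ with $A\subseteq (FV)^k$ [R1].
- **Rosendal's metrisation theorem.** Every locally bounded Polish group has a coarsely proper metric [R1].
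- **The Roelcke coarse structure.** If $d$ is coarsely proper, then $d_\wedge$ induces the meet of the left and right coarse structures, whose bounded sets are the coarsely bounded sets [Z, Proposition 1].

The first two give (2). Condition (2) and the last two then give properness, and hence (3).

Concise proofs of Rosendal's two results appear in [R2]. Both rest on Birkhoff's metrisation lemma for chains $(V_n)_{n\in\mathbb Z}$ with $V_n^3\subseteq V_{n+1}$. Ben Yaacov and Tsankov [BT, §1] recently derived (1)⇒(3) from a more general theorem on isometric actions. Their argument takes both (1)⇒(2) and Rosendal's metrisation theorem as inputs.

### What is new

The proof below quotes none of the four ingredients. Besides the standard facts recalled before Theorem 1, it uses only the Birkhoff–Kakutani theorem: *a metrisable group has a compatible left-invariant metric* [Bi, K]. That metric may be bounded, so it supplies no large-scale information. There are two simplifications.

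- **Local compactness is proved directly.** The proof of (1)⇒(3) does not pass through (2). It uses no metric, no bounded sets and no countability assumption. It therefore proves (1)⇔(3) for all topological groups.
- **One induction replaces the coarse geometry.** It proves (2) and constructs a coarsely proper metric at the same time. It requires only translations and multiplication on the right by one fixed neighbourhood.

The techniques have precedents. Our lemma is a special case of Zielinski's product theorem, proved by a one-sided version of his computation. Weighted word lengths were used by Haagerup and Przybyszewska [HP] to prove Struble's theorem [S] on proper metrics for locally compact groups. Cutting a word where its cost passes a threshold is familiar from the proof of Birkhoff's lemma.

## 2. The proof

For a left-invariant pseudometric $d$, write $|g|=d(1,g)$. Then $|g^{-1}|=|g|$ and $|gh|\le |g|+|h|$. Two facts follow at once from the definitions.

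**(a)** *Subsets, finite unions and translates of precompact sets are precompact.* For translates, if $A\subseteq WFW$ with $W=g^{-1}Vg\cap hVh^{-1}$, then $gAh\subseteq V(gFh)V$.

**(b)** *Precompact sets are coarsely bounded.* Given a continuous left-invariant pseudometric, take $V=\{g:|g|<1\}$. On $VFV$ we have $|g|\le 2+\max_{f\in F}|f|$.

If (1) holds, continuity of multiplication gives an identity neighbourhood $U$ such that $U^2$, and hence $U$, is precompact.

**Lemma.** *Let $U$ be an identity neighbourhood with $U^2$ precompact. If $A$ is precompact, then so is $AU$.*

*Proof.* Let $V\subseteq U$ be an identity neighbourhood, and choose a finite $F$ with $A\subseteq VFV$. By (a), $FU^2$ is precompact, so it lies in $VEV$ for some finite $E$. Then
$$AU\subseteq VFVU\subseteq V(FU^2)\subseteq V^2EV^2 .$$
The sets $V^2$ form a neighbourhood base at the identity, so $AU$ is precompact. ∎

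### (2)⇒(1) and (3)⇒(1)

Under (2), a coarsely bounded identity neighbourhood is precompact. Under (3), a compact neighbourhood of $1$ in $X$ meets $G$ in a precompact identity neighbourhood.

### (1)⇒(3)

Take $U$ as in the lemma. Given $x\in X$, choose an open neighbourhood $O$ of $x$ so small that $f\in UgU$ for all $f,g\in O\cap G$. Fix $g\in O\cap G$. Since $G$ is dense in $X$, the set $O$ lies in the closure of $UgU$. This closure is compact, because $(Ug)U$ is precompact by (a) and the lemma.

### (1)⇒(2)

By (b), $G$ is locally bounded. It remains to construct a compatible left-invariant metric whose balls are precompact, since every coarsely bounded set lies in a ball of such a metric.

Start with any compatible left-invariant metric $d$. Rescale it so that $U=\{g:|g|<1\}$ has $U^2$ precompact. Choose a dense sequence $g_1,g_2,\dots$ in $G$, and put
$$S_0=U,\qquad S_n=U\cup\{g_1^{\pm1},\dots,g_n^{\pm1}\}.$$
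The symmetric set $S=\bigcup_n S_n$ generates $G$, since $G=\bigcup_i g_iU$. Give each letter $s\in S$ the cost
$$c(s)=|s|+\min\{n\ge0:s\in S_n\},$$
and define
$$\ell(g)=\inf\{c(s_1)+\dots+c(s_k): g=s_1\cdots s_k,\ s_i\in S\}.$$
The function $\ell$ is finite, symmetric and subadditive. Also $\ell(g)\ge |g|$, with equality for $g\in U$. So $\rho(g,h)=\ell(g^{-1}h)$ is a left-invariant metric with the same open balls of radius at most $1$ as $d$. In particular, $\rho$ is compatible.

Let $B_n=\{g:\ell(g)<n\}$, so that $B_1=U$. We claim that
$$B_{n+1}\subseteq B_nS_nU\qquad(n\ge1).\tag{$*$}$$
The right side contains $B_n$. Any $g\in B_{n+1}\setminus B_n$ is represented by a word whose cost lies in $[n,n+1)$. Cut this word at the first letter that brings the running cost to at least $n$. The part before that letter costs less than $n$, so its product lies in $B_n$. The letter itself costs less than $n+1$, so it lies in $S_n$. The part after it costs less than $1$, so its product lies in $U$. This proves $(*)$.

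The ball $B_1$ is precompact. Suppose that $B_n$ is. The set $B_nS_n$ is the union of $B_nU$ and finitely many translates of $B_n$, so it is precompact by the lemma and (a). By the lemma again and $(*)$, $B_{n+1}$ is precompact.

Thus all $\rho$-bounded sets are precompact. This proves (2), and (b) shows that $\rho$ is coarsely proper.

### Properness

Assume (2), and now let $d$ be any coarsely proper metric. For all $f,h\in G$,
$$d(f,1)\le d(f,h)+d(h,1)=d(f,h)+d(h^{-1},1),$$
so $d(f,1)\le 2d_\wedge(f,1)$. If $O$ is an open ball about $1$ in $(X,d_\wedge)$, then $O\cap G$ is therefore $d$-bounded. It is thus coarsely bounded, and precompact by (2). Its closure in $X$ is compact and contains $O$. Hence every closed bounded subset of $X$ is compact.

This completes the proof of Theorem 1. ∎

**Remark.** Zielinski shows that the left translates of a compact subset of $X$ may fail to cover $X$, whichever compact set is chosen [Z, Example 13]. So (3) cannot be proved by translating one compact neighbourhood in this way. The argument above uses the sets $UgU$ instead. They are the balls of a single entourage, so their closures cover $X$ by density alone.

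## 3. Beyond Polish groups

This section is not needed for Theorem 1. It records what the same proof gives in general.

**Theorem 2.** *Let $G$ be any topological group and $X$ its Roelcke completion.*

*(i) $G$ is locally Roelcke precompact if and only if $X$ is locally compact.*

*(ii) $X$ is locally compact and $\sigma$-compact if and only if $G$ has a continuous left-invariant pseudometric whose bounded sets are exactly the precompact sets. In that case, condition (2) of Theorem 1 holds.*

*Proof.* (i) The proofs of (a), (b), the lemma and (1)⇔(3) did not use that $G$ is Polish.

(ii) Suppose that $X$ is locally compact and $\sigma$-compact. We use the pseudometric form of the Birkhoff–Kakutani theorem: every identity neighbourhood contains the open unit ball about $1$ of some continuous left-invariant pseudometric [AT, §3.3]. By (i), we can choose such a pseudometric $d$ whose unit ball $U$ has $U^2$ precompact.

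Since $X$ is $\sigma$-compact, $G$ is a countable union of precompact sets. Hence $G=U\{g_1,g_2,\dots\}U$ for some sequence $(g_i)$. Use this sequence in the proof of (1)⇒(2), where density served only to show that $S$ generates $G$. The resulting pseudometric $\rho$ has the same small balls as $d$, so it is continuous. Its bounded sets are precompact by the same induction, and precompact sets are $\rho$-bounded by (b).

Conversely, suppose that such a pseudometric exists. Its balls $B_n$ about $1$ are precompact identity neighbourhoods, and every coarsely bounded set lies in one of them. Together with (b), this gives (1) and (2). The proof of (1)⇒(3) shows that $X$ is locally compact and that every point of $X$ lies in the closure of a precompact subset of $G$. So $X=\bigcup_n\overline{B_n}$ is $\sigma$-compact. ∎

Unlike (1)⇒(3), the implication (1)⇒(2) fails for general topological groups. Give $G=\operatorname{Sym}(\mathbb N)$ the discrete topology. Its precompact sets are the finite sets, so (1) holds. Bergman [Be] proved that $G$ is not the union of a countable chain of proper subgroups, and that $G$ has finite word diameter with respect to every generating set. Given a left-invariant pseudometric, the first property shows that some ball about $1$ generates $G$. The second then shows that the pseudometric is bounded. Thus $G$ is coarsely bounded but not precompact.
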